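# Eigenstate thermalisation implies the constant interaction model for chaotic quantum dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the constant interaction model of Coulomb blockade from a many-body Hamiltonian. The fermions hop on $N$ sites according to a Wigner matrix and repel each other through a bounded mean-field potential of positive type and arbitrary strength. Every low-lying many-body eigenvalue equals the corresponding free eigenvalue plus a quadratic function of the particle number, with an error much smaller than the one-body level spacing. We compute the screened charging energy and deduce that the peak spacings follow the Gaudin–Mehta law. The many-body argument is deterministic. It uses only a bound on the level density and a quantitative form of eigenstate thermalisation.

*Keywords:* Coulomb blockade, Fermi liquid, eigenstate thermalisation, random phase approximation, Wigner matrix.

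## 1. Introduction

An electron can tunnel onto an almost isolated quantum dot only when a gate voltage makes the ground states with $n$ and $n+1$ electrons degenerate. The conductance therefore consists of sharp peaks, whose spacings measure second differences of the many-body ground state energy. The standard description of this *Coulomb blockade* is the *constant interaction model*. It replaces the interaction by a quadratic function of $n$ and takes the one-body levels of a chaotic dot from a random matrix [1, 2]. It thus predicts that the peak spacings are shifted Wigner–Dyson gaps.

The validity of this replacement came into question when Sivan et al. [22] observed much larger fluctuations. Berkovits and Altshuler [9] and Blanter, Mirlin and Muzykantskii [10] argued, within the random phase approximation, that the corrections vanish at large dimensionless conductance. The role of screening in a finite dot was identified in [10]. Kurland, Aleiner and Altshuler [18] added exchange and pairing terms and obtained the *universal Hamiltonian*. These arguments rely on selected diagrams, on Hartree–Fock theory, or on averaging the matrix elements of the interaction.

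Mathematically, the excitation spectrum of mean-field *bosons* is known since Seiringer's work [21]. For mean-field fermions on a torus, the random phase approximation has been justified for the correlation energy [8, 11], and [11] also describes bosonic elementary excitations. In our model the correlation energy is of order one, which is $N$ level spacings, so much finer resolution is needed. We know of no earlier proof of the constant interaction model for an interaction that is not already a function of $n$. In this paper we give one in the mean-field regime.

### 1.1. The main result, informally

Let $E_j(k)$ be the $j$-th eigenvalue with $k$ excess electrons, and let $E_j^0(k)$ be its value without interaction. The level spacing is of order $1/N$. We show that
$$
E_j(k)=E_j^0(k)+E_*+\mu_*k+\frac{\mathcal U k^2}{2N}+O(N^{-1-c})
$$
for $|k|\le N^c$ and excitation energies up to $N^{-1+c}$. The constant $\mathcal U$ is deterministic and solves a Thomas–Fermi capacitance problem.

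### 1.2. An example

Suppose that the pair potential equals $g/N$ when both particles are in one half of the dot, and vanishes otherwise. Averaging its matrix elements would give $\mathcal U=g/4$. The correct value is $\mathcal U=g/(4+\chi g)$, where $\chi$ is the polarisability in (2.2). It saturates as $g\to\infty$, because the added charge moves to the other half. So the fluctuating matrix elements cannot be dropped, even though they do not affect the excitation energies.

### 1.3. Main ideas of the proof

We switch off the coupling between a small window of orbitals at the Fermi level and the remaining orbitals. Two things must then be shown.

First, the remaining, fully interacting system has a unique ground state and a gap comparable to the width of the window. We use pull-through formulas and prove uniqueness through the overlap with the vacuum, as in non-relativistic quantum field theory [3, 17]. Eigenstate thermalisation (ETH) supplies the infrared decay. At strong coupling the expected number of excitations is not small, so the usual overlap bound fails. We replace it by a recursion between particle sectors. This comes from a Wiener–Hopf equation whose kernel has positive real part at every coupling. Treating particle–hole pairs as approximate bosons is an idea of Sawada [20], made rigorous in [8, 11].

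Second, switching the coupling back on moves all low eigenvalues at the same speed, apart from a change of the chemical potential. This follows from ETH for products of observables.

Section 2 states the results. Section 3 reduces them to four propositions. Sections 4 and 5 develop the tools, and Sections 6–9 prove the propositions.

### Notation

We write $[N]=\{1,\dots,N\}$, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Matrices on $\mathbb C^N$ act trivially on spin. The symbol $\mathrm d\Gamma$ denotes second quantisation, and $c(f)$ annihilates the orbital $f$. Families indexed by $\alpha$ carry the $\ell^2$ norm. Constants $C$ do not depend on $N$, which is always large.

We set $L=N^\tau$ for a sufficiently small absolute $\tau>0$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $\|X\|\le L^{p}Y$ for an absolute exponent $p$. This notation is deterministic.

## 2. Main results

### 2.1. Assumptions

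**Assumption 2.1 (Hopping).** The $N\times N$ matrix $W$ is real symmetric or complex Hermitian, with independent entries up to symmetry. The entries above the diagonal are copies of $w/\sqrt N$, and the diagonal entries are copies of $w'/\sqrt N$. The fixed random variables $w,w'$ are centred and have subexponential tails, with $\mathbb E|w|^2=1$ and $\mathbb Ew'^2>0$. In the complex case, $\mathbb Ew^2=0$ and $\bar w$ has the same law as $w$.

**Assumption 2.2 (Interaction).** The deterministic real matrix $V$ is positive semidefinite, and $\max_xV_{xx}\le v$ for an arbitrary fixed $v$.

Fix the number $q\ge1$ of spin states. Let $m$ be an integer with $m/N$ in a fixed compact subset of $(0,1)$. On the fermionic Fock space over $\mathbb C^N\otimes\mathbb C^q$ consider
$$
H=\mathrm d\Gamma(W)+\frac1{2N}\sum_{x,y=1}^NV_{xy}\Big(n_x-\frac{qm}N\Big)\Big(n_y-\frac{qm}N\Big).\tag{2.1}
$$
Here $n_x$ counts the particles at $x$, and $qm/N$ is a neutralising background. Let $E_0(k)\le E_1(k)\le\dots$ be the eigenvalues of $H$ with $qm+k$ particles, counted with multiplicity. Let $E_j^0(k)$ be those of $\mathrm d\Gamma(W)$.

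### 2.2. The constant interaction model

Let $\rho$ be the semicircle density, and define $\mu$ by $\int_{-2}^\mu\rho=m/N$. Set
$$
\chi=2q\iint_{x<\mu<y}\frac{\rho(x)\rho(y)}{y-x}\,dx\,dy=\frac{q(4-\mu^2)^{3/2}}{6\pi},\tag{2.2}
$$
$$
\mathcal U=\min\Big\{\frac1{N^2}\sum_{x,y}V_{xy}\theta_x\theta_y+\frac1{\chi N}\sum_x(\theta_x-1)^2\ :\ \theta\in\mathbb R^N,\ \sum_x\theta_x=N\Big\}.\tag{2.3}
$$

**Theorem 2.3 (Constant interaction model).** Suppose that Assumptions 2.1 and 2.2 hold, and let $c=1/2000$. For every $D>0$ and all large $N$, the following holds with probability at least $1-N^{-D}$. There are $E_*,\mu_*\in\mathbb R$ such that
$$
\Big|E_j(k)-E_j^0(k)-E_*-\mu_*k-\frac{\mathcal Uk^2}{2N}\Big|\le N^{-1-c}
$$
whenever $|k|\le N^c$ and $E_j^0(k)-E_0^0(k)\le N^{-1+c}$.

### 2.3. Peak spacings and further comments

Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $W$. The peak spacing is $\Delta(k)=E_0(k+1)-2E_0(k)+E_0(k-1)$.

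**Corollary 2.4 (Peak spacings).** With the same probability,
$$
N\Delta(k)=\mathcal U+N(\lambda_{m+1}-\lambda_m)\mathbf 1_{k=0}+O(N^{-c}),\qquad 0\le k<q.
$$
In particular, $\rho(\mu)(N\Delta(0)-\mathcal U)$ converges in distribution to the Gaudin–Mehta law of the symmetry class of $W$.

*Proof.* Take second differences in Theorem 2.3. By single gap universality [14], $N\rho(\mu)(\lambda_{m+1}-\lambda_m)$ converges to that law. ∎

**Remark 2.5 (Scope).** We have not optimised $c$. Assumption 2.2 describes interactions whose range is comparable to the size of the dot. It excludes the contact interaction $V_{xy}=UN\delta_{xy}$, which is expected to generate the exchange term of [18]. We do not treat that case.

## 3. Deterministic reduction: Proof of Theorem 2.3

### 3.1. Thermalising data

Let $W$ be any Hermitian matrix, with orthonormal eigenvectors $u_i$. Put $\epsilon_i=|\lambda_i-\lambda_m|$. Let $\Pi_I$ project onto the $u_i$ with $i\in I$, and let $\pi_\omega$ project onto those with $\epsilon_i\le\omega$.

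Take finitely many traceless Hermitian matrices $A_\alpha$ and real numbers $z_\alpha$. Set $\mathsf G_{\alpha\beta}=N^{-1}\operatorname{Tr}A_\alpha A_\beta$.

**Definition 3.1.** These data are *thermalising* with constant $C_0$ if the following hold.

* **(E1)** $\|W\|+\operatorname{tr}\mathsf G+|z|^2\le C_0$ and $\sum_\alpha\|A_\alpha\|^2\le L$. Moreover, $\operatorname{rank}\pi_\omega\le C_0N\omega+L$ for all $\omega\ge0$.
* **(E2)** $|\langle u_i,A_\alpha u_j\rangle|\le L\|A_\alpha\|N^{-1/2}$, and $\|\pi_\omega A_\alpha\pi_\omega\|\le L\|A_\alpha\|\omega^{1/2}$ for $\omega\ge1/N$.
* **(E3)** For every interval $I\subset[N]$, $|\operatorname{Tr}A_\alpha\Pi_I|\le L\|A_\alpha\|N^{1/4}$ and
$$
\big|\langle u_i,A_\alpha\Pi_IA_\beta u_j\rangle-\delta_{ij}\mathsf G_{\alpha\beta}|I|/N\big|\le L\|A_\alpha\|\|A_\beta\|N^{-1/4}.
$$

The first bound in (E2) is ETH, proved for Wigner matrices in [12]. For $T=\sum_lT_l\Pi_{\{l\}}$, summation by parts in (E3) gives
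$$
\langle u_i,A_\alpha TA_\beta u_j\rangle=\delta_{ij}\mathsf G_{\alpha\beta}\frac1N\sum_lT_l+O_\prec\big(\|A_\alpha\|\|A_\beta\|N^{-1/4}\|T\|_{BV}\big),\tag{3.1}
$$
where $\|T\|_{BV}=\max|T_l|+\sum|T_{l+1}-T_l|$.

A *mode* $i$ is an eigenvector together with a spin state, and $c_i$ annihilates it. Put $a_i=c_i$ for particles ($i>m$) and $a_i=c_i^*$ for holes ($i\le m$). The Fermi sea $\Omega$ is the vacuum of the $a_i$. We write
$$
\mathcal N=\sum_ia_i^*a_i,\qquad H_0=\sum_i\epsilon_ia_i^*a_i,\qquad {:}\mathrm d\Gamma(Y){:}=\mathrm d\Gamma(Y)-\langle\Omega,\mathrm d\Gamma(Y)\Omega\rangle .
$$
The excess charge is $Q={:}\mathrm d\Gamma(1){:}$. The eigenvalues of $H_0$ in the sector $Q=k$ are $\mathcal E_j(k)=E_j^0(k)-E_0^0(0)-\lambda_mk$. Finally, set
$$
\chi_N=\frac{2q}{N^2}\sum_{1\le i\le m<j\le N}\frac1{\lambda_j-\lambda_i+1/N},\qquad \mathcal U_N=z^T(1+\chi_N\mathsf G)^{-1}z.
$$

**Theorem 3.2 (ETH implies constant interaction).** For thermalising data, let $E_j(k)$ be the eigenvalues of
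$$
\mathrm d\Gamma(W)+\frac1{2N}\sum_\alpha\big(\mathrm d\Gamma(A_\alpha)+z_\alpha Q\big)^2\tag{3.2}
$$
in the sector $Q=k$. If $N\ge N_0(q,C_0)$, there are $E_*,\mu_*\in\mathbb R$ such that
$$
\Big|E_j(k)-\mathcal E_j(k)-E_*-\mu_*k-\frac{\mathcal U_Nk^2}{2N}\Big|\le N^{-1-2c}
$$
whenever $|k|\le N^c$ and $\mathcal E_j(k)\le N^{-1+3c}$.

**Proposition 3.3 (Random input).** Under Assumptions 2.1 and 2.2, the operator (2.1) has the form (3.2) with deterministic $A_\alpha,z_\alpha$. With probability at least $1-N^{-D}$, the data are thermalising, $|\mathcal U_N-\mathcal U|\le CN^{-1/4}$, and $\mathcal E_0(k)\le N^{-1+5c/2}$ for $|k|\le N^c$.

Theorem 2.3 follows at once from these two statements. Proposition 3.3 is proved in Section 9.

### 3.2. Decoupling the window

Fix the scales
$$
K=N^{1/200},\qquad\omega_0=K/N,\qquad\kappa=N^{-1/10}.
$$
The *window* consists of the modes with $\epsilon_i\le2\omega_0$. There are at most $CK$ of them. Let $\pi=\pi_{2\omega_0}$, $Q_w={:}\mathrm d\Gamma(\pi){:}$ and $\Theta=1-(1-s)\pi$.

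For $s\in[0,1]$, a real vector $y$ with $|y|\le N^{1/3}$, and real $\sigma$ with $|\sigma|\le L$, define on the whole Fock space
$$
H(s,y,\sigma)=H_0+\frac12\sum_\alpha\Phi_\alpha^2+\frac\sigma NQ_w,\qquad\Phi_\alpha=\frac{{:}\mathrm d\Gamma(\Theta A_\alpha\Theta){:}+y_\alpha}{\sqrt N}.\tag{3.3}
$$
From here until the end of Section 8, $H$ denotes this operator. We put
$$
\hat H=H-\min\operatorname{spec}H,\qquad P_\omega=\mathbf 1(\hat H\le\omega),\qquad P=P_{\omega_0}.
$$
At $s=0$ we have $H=H_r(y)+H_w+\sigma Q_w/N$. Here $H_w$ is the window part of $H_0$, and $H_r(y)$ acts on the Fock space of the remaining modes.

**Proposition 3.4 (Gap).** The operator $H_r(y)$ has a unique ground state $\xi$ and a gap larger than $\omega_0$. The state $\xi$ has charge zero, and $\langle\xi,\mathcal N\xi\rangle\le C$.

**Proposition 3.5 (Screening).** Its ground state energy satisfies
$$
\partial_k^2E_r(y+kz)\big|_{k=0}=N^{-1}\big(\mathcal U_N+O_\prec(K^{-1/2})\big).
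$$

**Proposition 3.6 (Self-energy).** There are real numbers $\sigma_0,\sigma_1$, independent of $s,y,\sigma$ and with $|\sigma_1|\le C$, such that every unit vector $\psi\in\operatorname{Ran}P$ satisfies
$$
\langle\psi,\partial_sH\,\psi\rangle=\frac{2s}N\big(\sigma_0+\sigma_1\langle\psi,Q_w\psi\rangle\big)+O_\prec\Big(\frac1{NK}\Big).
$$

### 3.3. Interpolation: Proof of Theorem 3.2

Fix $k$. Let $y=y^0+kz$, where $y^0_\alpha=q\operatorname{Tr}A_\alpha\Pi_{[m]}$. Then $|y|\prec N^{1/4}$. Consider the path $H(s,y,(1-s^2)\sigma_1)$. Let $E_{\min}(s)$ be its lowest eigenvalue, and let $E_j(k;s)$ be its eigenvalues in the sector $Q=k$. At the end of the path,
$$
E_j(k;1)=E_j(k)-E_0^0(0)-\lambda_mk.
$$

Only $O_\prec(1)$ modes have $\epsilon_i<|\sigma_1|/N$. Hence $H_w+\sigma_1Q_w/N\ge-O_\prec(1/N)$. By Proposition 3.4, for the indices $j$ under consideration,
$$
E_j(k;0)=E_r(y)+\frac{\sigma_1k}N+\mathcal E_j(k)\le E_{\min}(0)+\frac{\omega_0}2 .
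$$

The eigenvalues are continuous and piecewise analytic in $s$. Proposition 3.6 and the Hellmann–Feynman formula give $E_{\min}'=2s\sigma_0/N+O_\prec((NK)^{-1})$. The same holds for $E_j(k;s)$ as long as $E_j(k;s)-E_{\min}(s)\le\omega_0$. By continuity, this condition persists on all of $[0,1]$. Therefore
$$
E_j(k;1)=E_r(y^0+kz)+\frac{\sigma_0+\sigma_1k}N+\mathcal E_j(k)+O_\prec\Big(\frac1{NK}\Big).
$$
Now expand $E_r$ in $k$ using Proposition 3.5. The error is $\prec k^2K^{-1/2}/N\le N^{-1-3c}$. ∎

## 4. Infrared bounds

### 4.1. Preliminaries

Put $\Lambda=1+\hat H$. Then
$$
H_0+\sum_\alpha\Phi_\alpha^2\le C\Lambda,\qquad\mathcal N+1\le C\sqrt N\Lambda^{1/2},\qquad\|e^{-t\hat H}\Lambda^\theta\|\le1+t^{-\theta}\quad(0\le\theta\le1).\tag{4.1}
$$
The first bound holds because $\langle\Omega,H\Omega\rangle\le C$. For the second, optimise $\mathcal N\le q(C_0N\omega+L)+H_0/\omega$ over $\omega$ on each eigenspace of $H_0$, and use operator monotonicity of the square root. The third is the spectral theorem. We estimate sums over $\alpha$ by Cauchy–Schwarz, (4.1) and $\sum\|A_\alpha\|^2\le L$, usually without comment.

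A *linear operator* is a linear combination $\ell=\ell^-+\ell^+$ of the $a_i$ (forming $\ell^-$) and the $a_i^*$ (forming $\ell^+$). Let $|\ell|$ and $|\ell|_\infty$ be the Euclidean and maximum norms of its coefficients, so that $\|\ell^\pm\|=|\ell^\pm|$. The matrices $\pi_\omega$ and $\Theta$ act on the coefficients. We obtain $\ell_t$ by multiplying the coefficients of mode $i$ by $e^{-t\epsilon_i}$.

Define $\mathsf A_\alpha\ell=\sqrt N[\ell,\Phi_\alpha]$. This map sends $c(f)$ to $c(\Theta A_\alpha\Theta f)$ and $c(f)^*$ to $-c(\Theta A_\alpha\Theta f)^*$, so it inherits the bounds (E2). We have
$$
B(\ell):=[\ell,H-H_0]=\frac1{\sqrt N}\sum_\alpha\Big(\Phi_\alpha(\mathsf A_\alpha\ell)^-+(\mathsf A_\alpha\ell)^+\Phi_\alpha\Big)+O_\prec\Big(\frac{|\ell|}N\Big).\tag{4.2}
$$
Either product may be reversed within the same error. Consequently,
$$
\|B(\ell)\Lambda^{-1/2}\|+\|\Lambda^{-1/2}B(\ell)\|\prec N^{-1/2}|\ell|.\tag{4.3}
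$$
Let $\ell=\ell^+$, and let $\gamma$ be $c_i$ or $c_i^*$ for a window mode $i$. Duhamel's formula and (4.3) give
$$
\|e^{-t\hat H}\ell-\ell_te^{-t\hat H}\|\prec N^{-1/2}(1+t)|\ell|,\qquad\|[e^{-t\hat H},\gamma]\|\prec N^{-1/2}(1+t).\tag{4.4}
$$

We need two pull-through formulas. Suppose first that $\ell=\ell^-$ is supported on the *shell* $\epsilon<\epsilon_i\le2\epsilon$, and that $\omega'\le\epsilon/2$. Differentiating $e^{-t\hat H}\ell_te^{t\hat H}$ yields
$$
\ell P_{\omega'}=-\int_0^\infty e^{-t\hat H}B(\ell_t)P_{\omega'}e^{t\hat H}\,dt.
$$
Decompose the left semigroup into dyadic spectral intervals and integrate in $t$. This gives
$$
\|\ell P_{\omega'}\|\le C\sum_{\omega=\epsilon,2\epsilon,4\epsilon,\dots}\frac1\omega\sup_{t\ge0}\|P_\omega B(e^{t\epsilon}\ell_t)P_{\omega'}\|.\tag{4.5}
$$
Suppose instead that $\ell=\ell^-$ satisfies $\pi_{2\kappa}\ell=0$, and that $\psi\in\operatorname{Ran}P$ is a unit vector. Differentiating $e^{-t\hat H}\ell_t\psi$ yields
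$$
\ell\psi=-\int_0^\infty e^{-t\hat H}B(\ell_t)\psi\,dt+O(|\ell|\omega_0/\kappa).\tag{4.6}
$$

### 4.2. The bootstrap

**Lemma 4.1.** Let $\omega\ge\omega_0$, and let $\ell$ be linear.

1. $\sum_{\epsilon_i>2\omega}\|a_iP_\omega\|^2\prec1$.
2. If $\pi_{2\omega}\ell=0$, then $\|\ell^-P_\omega\|+\|P_\omega\ell^+\|\prec|\ell|_\infty$.
3. $\|\ell^-P\|+\|P\ell^+\|\prec K^{1/2}|\ell|_\infty$, and $\|\mathcal N^{1/2}P\|\prec K^{1/2}$.

*Proof.* Let $Z$ be the smallest number such that
$$
\|\ell P_{\epsilon/2}\|\le Z(N\epsilon)^{-1/2}|\ell|
$$
for all $\epsilon\ge2\omega_0$ and all $\ell=\ell^-$ supported on the shell $(\epsilon,2\epsilon]$. It is finite, since the shells are empty for $\epsilon\ge2C_0$. We claim that $Z\prec1$.

Take such an $\ell$ with $|\ell|\le1$, and let $\epsilon\le\omega\le1$. By (E2), $|\pi_{\omega'}\mathsf A_\alpha\ell|\prec\|A_\alpha\|\omega'^{1/2}$ for $\omega'\ge2\omega$. Split $\mathsf A_\alpha\ell$ into $\pi_{2\omega}\mathsf A_\alpha\ell$ and $O(\log N)$ dyadic shells. Applying the definition of $Z$ on each shell gives
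$$
\|(\mathsf A_\alpha\ell)^-P_\omega\|+\|P_\omega(\mathsf A_\alpha\ell)^+\|\prec\|A_\alpha\|\big(\omega^{1/2}+ZN^{-1/2}\big).
$$
By (4.2),
$$
\|P_\omega B(\ell)P_{\epsilon/2}\|\prec N^{-1/2}\big(\omega^{1/2}+ZN^{-1/2}\big).
$$
For $\omega>1$ the same bound follows from (4.3). Inserting it into (4.5) gives $Z\prec1+ZK^{-1/2}$, which proves the claim.

Each shell contains at most $CN\epsilon$ modes, so summing over shells proves (1) and (2). Adding the at most $CK$ window modes proves (3). ∎

## 5. The Wiener–Hopf equation

### 5.1. Pair operators

Let $f=(f_{ph})$ be indexed by pairs of a particle and a hole, both outside the window. Put
$$
b(f)^*=\sum f_{ph}a_p^*a_h^*,\qquad(\mathsf Ef)_{ph}=(\epsilon_p+\epsilon_h)f_{ph}.
$$
The anticommutation relations and Cauchy–Schwarz give the standard bounds
$$
[b(f),b(f)^*]\le\|f\|^2,\qquad\|{:}\mathrm d\Gamma(Y){:}\,\psi\|\le C\|Y\|_2\|(\mathcal N+1)^{1/2}\psi\|.\tag{5.1}
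$$
The second one applies in particular to $b(f)$ and $b(f)^*$.

Let $g^0_\alpha=N^{-1/2}(\langle u_p,A_\alpha u_h\rangle)_{ph}$. Since $[\mathrm d\Gamma(Y),\mathrm d\Gamma(Y')]=\mathrm d\Gamma([Y,Y'])$,
$$
[\Phi_\alpha,b(f)^*]=\langle g^0_\alpha,f\rangle+N^{-1/2}{:}\mathrm d\Gamma(Y_\alpha){:},\qquad\|Y_\alpha\|_2\le2\|A_\alpha\|\|f\|.\tag{5.2}
$$
A second commutator with $\Phi_\alpha$ equals $N^{-1}\mathrm d\Gamma(Y'_\alpha)$ with $\|Y'_\alpha\|_2\le4\|A_\alpha\|^2\|f\|$. Its expectation in $\Omega$ is at most $CN^{-1/2}\|Y'_\alpha\|_2$. From $[\frac12\Phi^2,X]=\Phi[\Phi,X]-\frac12[\Phi,[\Phi,X]]$ we obtain
$$
\begin{aligned}
[H,b(f)^*]&=b(\mathsf Ef)^*+\sum_\alpha\langle g^0_\alpha,f\rangle\Phi_\alpha+R_+(f),\\
[H,b(f)]&=-b(\mathsf Ef)-\sum_\alpha\langle f,g^0_\alpha\rangle\Phi_\alpha+R_-(f),\\
\|\Lambda^{-1/2}R_\pm(f)\psi\|&\prec N^{-1/2}\|f\|\,\|(\mathcal N+1)^{1/2}\psi\|.
\end{aligned}\tag{5.3}
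$$
The quadratic part of $\Phi_\alpha$ that commutes with $\mathcal N$ is
$$
D_\alpha=N^{-1/2}\sum_ia_i^*(\mathsf A_\alpha a_i)^-.
$$
It obeys $|\langle\eta,D_\alpha\psi\rangle|\le N^{-1/2}\|A_\alpha\|\|\mathcal N^{1/2}\eta\|\|\mathcal N^{1/2}\psi\|$. By (4.1),
$$
\|\Lambda^{-1/4}D_\alpha\psi\|\le CN^{-1/4}\|A_\alpha\|\|\mathcal N^{1/2}\psi\|.\tag{5.4}
$$

Now let $g_\alpha=\mathbf 1(\mathsf E>2\kappa)g^0_\alpha$. Define a matrix kernel by
$$
\mathsf C_{\alpha\beta}(t)=\langle g_\beta,e^{-t\mathsf E}g_\alpha\rangle,\qquad\mathsf C(-t)=\overline{\mathsf C(t)},\qquad t>0.
$$
By (E1) and (E3), $N^{-1}\sum_\alpha\|\pi_\omega A_\alpha\pi_\omega\|_2^2\le C\omega^2$ for $\omega\ge\kappa$. Hence, without any factor of $L$,
$$
\|\mathsf C(t)\|_2\le\operatorname{tr}\mathsf C(t)\le Ce^{-\kappa|t|}(1+|t|)^{-2}.\tag{5.5}
$$

Let $\mathcal C$ be convolution with $\mathsf C$ on vector-valued $L^2(\mathbb R)$, and let $\mathcal C_+$ be its compression to $L^2(\mathbb R_+)$. The kernel of $\mathcal C+\mathcal C^*$ is a sum of the positive definite functions $e^{-|t|(\epsilon_p+\epsilon_h)}$ with positive semidefinite matrix coefficients. Thus $\mathcal C+\mathcal C^*\ge0$, and
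$$
\|(1+\mathcal C)^{-1}\|\le1,\qquad\|(1+\mathcal C_+)^{-1}\|\le1.\tag{5.6}
$$
We set $\mathsf D=(1+\mathcal C)^{-1}(e^{-\kappa|\cdot|}\mathsf C)$. This function does not depend on $s,y,\sigma$, and $\int\|\mathsf D(t)\|_2^2\,dt\le C$.

### 5.2. The equation and its consequences

For a vector $\psi$ and $t>0$, put
$$
\phi_\alpha(t)=e^{-t(\hat H+\kappa)}\Phi_\alpha\psi,\qquad F_\alpha(t)=e^{-\kappa t}b(e^{-t\mathsf E}g_\alpha)^*\psi.
$$
We measure errors in the norm $\|\psi\|_*=\|(\mathcal N+1)^{1/2}\psi\|+\sqrt N\|\hat H\psi\|$. By Lemma 4.1, unit vectors in $\operatorname{Ran}P$ have $\|\psi\|_*\prec K^{1/2}$.

**Lemma 5.1.** For all $\psi,\psi'$,
$$
\|(1+\mathcal C_+)\phi-F\|_{L^2}\prec\kappa^{1/2}\|\psi\|_*,\tag{5.7}
$$
$$
\Big(\sum_{\alpha,\beta}\int_0^\infty\big|\langle\Phi_\beta\psi',\phi_\alpha(t)\rangle-\langle\psi',\psi\rangle\mathsf D_{\alpha\beta}(t)\big|^2dt\Big)^{1/2}\prec\kappa^{1/2}\|\psi\|_*\|\psi'\|_*.\tag{5.8}
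$$
If $\psi\in\operatorname{Ran}P$ is a unit vector, then $\|\phi\|_{L^2}\le C$. For such $\psi$, for $0<\omega\le1$ and for linear $\ell_\alpha=\pi_{2\omega}\ell_\alpha$, we also have
$$
\sum_\alpha\|P_\omega\ell_\alpha\Phi_\alpha\psi\|\prec(\omega+\kappa)^{1/3}\Big(\sum_\alpha|\ell_\alpha|^2\Big)^{1/2}.\tag{5.9}
$$

*Proof.* **Step 1: proof of (5.7).** Write $\varphi(t)=e^{\kappa t}\phi(t)$, and let $t,t'\ge0$. Using (5.3), differentiate in $r$ the vectors
$$
e^{-r\hat H}b(e^{-(t-r)\mathsf E}g_\alpha)^*\psi\quad(0\le r\le t),\qquad e^{-r\hat H}b(e^{-(r-t+t')\mathsf E}g_\alpha)\psi\quad(r\ge t).
$$
The terms containing $\hat H\psi$ are errors. Indeed, (4.1) and (5.1) give $\|\Lambda^{-1/2}b(f)\hat H\psi\|\le CN^{-1/4}\|f\|\|\psi\|_*$, and likewise for $b(f)^*$. Integrating, and using $\mathsf E>2\kappa$ on the support of $g_\alpha$, we find
$$
\begin{aligned}
e^{-t\hat H}b(g_\alpha)^*\psi&=b(e^{-t\mathsf E}g_\alpha)^*\psi-\int_0^t\big(\mathsf C(t-r)\varphi(r)\big)_\alpha dr+O_\prec(\delta_\alpha),\\
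e^{-t\hat H}b(e^{-t'\mathsf E}g_\alpha)\psi&=-\int_t^\infty\big(\mathsf C(t-t'-r)\varphi(r)\big)_\alpha dr+O_\prec(\delta_\alpha),
\end{aligned}\tag{5.10}
$$
where $\delta_\alpha=N^{-1/4}\kappa^{-1}\|g_\alpha\|\|\psi\|_*$.

The difference $\Phi_\alpha-b(g_\alpha)-b(g_\alpha)^*$ consists of $D_\alpha$, the constant $N^{-1/2}y_\alpha$, and the omitted pair terms. By (E2), the coefficients of the latter have squared norm $\prec\|A_\alpha\|^2(\kappa^2+\omega_0)$. Hence (5.1) and (5.4) give
$$
\sum_\alpha\big\|\Lambda^{-1/4}\big(\Phi_\alpha-b(g_\alpha)-b(g_\alpha)^*\big)\psi\big\|^2\prec\kappa^2\|\psi\|_*^2.
$$

Add the two lines of (5.10) with $t'=0$, and multiply by $e^{-\kappa t}$. This proves (5.7) with the kernel $e^{-\kappa t}\mathsf C(t)$ in place of $\mathsf C(t)$. The weight can be removed, because $\|\phi\|_{L^2}\le C\kappa^{-1/2}\|\psi\|_*$ and, by (5.5),
$$
\int\|\mathsf C(t)\|(e^{\kappa|t|}-1)\,dt\prec\kappa.\tag{5.11}
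$$

**Step 2: proof of (5.8).** By polarisation we may take $\psi'=\psi$. For $t>0$ put $d_{\alpha\beta}(t)=\langle\Phi_\beta\psi,\phi_\alpha(t)\rangle$ and $d(-t)=\overline{d(t)}$. Commute $b^*$ through $\Phi_\beta$ by (5.2), and apply the second line of (5.10). This gives
$$
\langle\Phi_\beta\psi,F_\alpha(t)\rangle=e^{-\kappa t}\mathsf C_{\alpha\beta}(t)\|\psi\|^2-\int_0^\infty e^{\kappa(r-t)}\big(\mathsf C(t+r)d(-r)\big)_{\alpha\beta}dr,
$$
up to an $L^2$ error $\prec\kappa^{1/2}\|\psi\|_*^2$. By (5.11), the factor $e^{\kappa(r-t)}$ can be dropped at the same cost.

Pairing (5.7) with $\Phi_\beta\psi$ therefore yields
$$
(1+\mathcal C)d=\|\psi\|^2e^{-\kappa|\cdot|}\mathsf C
$$
on $\mathbb R_+$, up to this error. Complex conjugation gives the same equation on $\mathbb R_-$. Now apply (5.6).

**Step 3: low-energy vectors.** For a unit vector $\psi\in\operatorname{Ran}P$ we have $\|\varphi(r)\|\le C$. By (5.5) and (5.10),
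$$
\Big(\sum_\alpha\|b(e^{-t\mathsf E}g_\alpha)\psi\|^2\Big)^{1/2}\le\frac C{1+t}+O_\prec(N^{-1/4}\kappa^{-1}K^{1/2}).
$$
The first bound in (5.1) then gives $\|F\|_{L^2}\le C$. So $\|\phi\|_{L^2}\le C$ by (5.6) and (5.7). By the spectral theorem,
$$
\sum_\alpha\|P_{\omega'}\Phi_\alpha\psi\|^2\le C(\omega'+\kappa)\qquad\text{for all }\omega'>0.
$$
On the other hand, commuting $\hat H$ to the left and using (4.3) gives $\|P_\omega\ell_\alpha\hat H\|\prec(\omega+N^{-1/2})|\ell_\alpha|$. Thus $\|P_\omega\ell_\alpha(1-P_{\omega'})\|\prec|\ell_\alpha|(\omega+\kappa)/\omega'$. The choice $\omega'=(\omega+\kappa)^{2/3}$ proves (5.9). ∎

## 6. Vacuum overlap: Proof of Proposition 3.4

Take $s=\sigma=0$. We identify $H_r$ with the restriction of $H$ to the states without window excitations. Let $\psi\in\operatorname{Ran}P$ be a unit vector of this kind. We show that $\langle\Omega,\psi\rangle\ne0$.

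**Step 1: soft modes are empty.** Let $2\omega_0<\epsilon_i\le2\kappa$ and $\ell_\alpha=\mathsf A_\alpha a_i$. This operator has no window part, and $|\ell_\alpha|_\infty\prec\|A_\alpha\|N^{-1/2}$. In (4.2), apply Lemma 4.1(2) to $\ell_\alpha^-$ and to $(1-\pi_{2\omega})\ell_\alpha^+$. Apply (5.9) to $\pi_{2\omega}\ell_\alpha^+$, whose norm is $\prec\|A_\alpha\|\omega^{1/2}$. For $\omega_0\le\omega\le1$ we get
$$
\|P_\omega B(a_i)P\|\prec N^{-1}+N^{-1/2}\omega^{1/2}(\omega+\kappa)^{1/3}.
$$
For $\omega>1$ this follows from (4.3). Now (4.5) gives $\|a_i\psi\|\prec(N\epsilon_i)^{-1}+\kappa^{1/3}(N\epsilon_i)^{-1/2}$. Hence
$$
\sum_{\epsilon_i\le2\kappa}\|a_i\psi\|^2\prec K^{-1}+\kappa^{2/3}.\tag{6.1}
$$

**Step 2: hard modes.** For $\epsilon_i>2\kappa$, insert (4.2) into (4.6). The annihilation part is negligible by Lemma 4.1(2) and (4.1). Move the creation part through the semigroup by (4.4). The result is
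$$
a_i\psi=-\frac1{\sqrt N}\sum_\alpha\int_0^\infty e^{-t(\epsilon_i-\kappa)}(\mathsf A_\alpha a_i)^+_t\,\phi_\alpha(t)\,dt+O_\prec\Big(\frac K{N\kappa^2}\Big).\tag{6.2}
$$
The squares of these errors sum to $o(1)$. Moreover, by (5.5),
$$
\frac1N\sum_{\epsilon_i>2\kappa}\sum_\alpha\int_0^\infty e^{-2t(\epsilon_i-\kappa)}|(\mathsf A_\alpha a_i)^+_t|^2\,dt\le2\sum_\alpha\langle g_\alpha,\mathsf E^{-1}g_\alpha\rangle\le C.
$$

Let a superscript $(n)$ denote the component with $\mathcal N=n$, understood as zero for $n<0$. Cauchy–Schwarz in (6.2), together with (6.1), yields
$$
\|\mathcal N^{1/2}\psi\|\le C\|\phi\|_{L^2}+o(1)\le C,\qquad\sqrt n\,\|\psi^{(n)}\|\le C\|\phi^{(n-2)}\|_{L^2}+o(1).\tag{6.3}
$$

**Step 3: the recursion.** The operator $\mathcal C_+$ acts only on $t$ and $\alpha$, so it commutes with $\mathcal N$. By (5.6), (5.7) and (5.1),
$$
\|\phi^{(n-2)}\|_{L^2}\le\|F^{(n-2)}\|_{L^2}+o(1)\le C\sqrt n\,\|\psi^{(n-4)}\|+o(1).
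$$
Therefore
$$
\|\psi^{(n)}\|\le C\|\psi^{(n-4)}\|+o(1),\qquad n\ge1.
$$
If $\psi^{(0)}=0$, then $\|\psi^{(n)}\|=o(1)$ for every fixed $n$. For large $N$ this contradicts $\|\psi\|=1$ and $\|\mathcal N^{1/2}\psi\|\le C$.

Thus the functional $\langle\Omega,\cdot\rangle$ is injective on the spectral subspace $\{H_r\le E_r+\omega_0\}$. That subspace is therefore spanned by one vector $\xi$. Since $H_r$ conserves charge and $\xi$ overlaps with $\Omega$, the charge of $\xi$ is zero. ∎

## 7. Static screening: Proof of Proposition 3.5

We stay in the setting of Section 6. Let $\mathsf R$ be the inverse of $\hat H$ on $\xi^\perp$, with $\mathsf R\xi=0$. Put $\Phi_z=\sum z_\alpha\Phi_\alpha$. Second order perturbation theory gives
$$
N\partial_k^2E_r=|z|^2-2S,\qquad S=\|\mathsf R^{1/2}\Phi_z\xi\|^2.
$$
Define
$$
X_{\alpha\beta}=2\operatorname{Re}\langle g^0_\alpha,\mathsf E^{-1}g^0_\beta\rangle,\qquad\zeta=(1+X)^{-1}z,\qquad f=\mathsf E^{-1}\sum_\alpha\zeta_\alpha g^0_\alpha,\qquad\Xi=b(f)^*-b(f).
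$$
Since $X\ge0$, we have $|\zeta|\le|z|$. By (E1) and (E2), $\|f\|^2\prec N^{-2}\sum_{p,h}(\epsilon_p+\epsilon_h)^{-2}\prec1$.

At $s=0$ we have $\Phi_\alpha=b(g^0_\alpha)+b(g^0_\alpha)^*+D_\alpha+N^{-1/2}y_\alpha$. Write $D_\zeta=\sum\zeta_\alpha D_\alpha$. Then (5.3) implies
$$
\mathsf R^{1/2}\Phi_z\xi=\mathsf R^{1/2}\hat H\Xi\xi+r,\qquad r=\mathsf R^{1/2}\big(D_\zeta-R_+(f)+R_-(f)\big)\xi.\tag{7.1}
$$

We claim that $\|r\|\prec K^{-1/2}$. For the terms $R_\pm$ this follows from (5.3), since the gap gives $\|\mathsf R^{1/2}\Lambda^{1/2}\|\le C\omega_0^{-1/2}$. For $D_\zeta$, take $\omega\ge\omega_0$ and a unit vector $\eta\in\operatorname{Ran}P_\omega$. Write
$$
\langle\eta,D_\alpha\xi\rangle=N^{-1/2}\sum_i\langle a_i\eta,(\mathsf A_\alpha a_i)^-\xi\rangle.
$$
At most $CN\omega$ modes have $\epsilon_i\le2\omega$. For each of them the inner product is $\prec\|A_\alpha\|N^{-1/2}$, by Lemma 4.1(2). For the other modes use Cauchy–Schwarz, Lemma 4.1(1) and $\langle\xi,\mathcal N\xi\rangle\le C$. We obtain
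$$
\|P_\omega D_\zeta\xi\|\prec\omega+N^{-1/2}.
$$
Use this on dyadic intervals between $\omega_0$ and $N^{-1/4}$, and use (5.4) above $N^{-1/4}$. Then $\|\mathsf R^{1/2}D_\zeta\xi\|^2\prec K^{-1}+N^{-1/4}$, which proves the claim.

Pair (7.1) with $\mathsf R^{1/2}\Phi_z\xi$ and take real parts. Since $\Xi^*=-\Xi$,
$$
2S=\langle\xi,[\Phi_z,\Xi]\xi\rangle+O(S^{1/2}\|r\|).
$$
By (5.2), the commutator term equals $z^TX\zeta+O_\prec(N^{-1/2})$. Hence $S\le C$, and
$$
|z|^2-2S=z^T(1+X)^{-1}z+O_\prec(K^{-1/2}).
$$

Finally, apply (3.1) for each hole $h$, with $T_p=(\epsilon_p+\epsilon_h)^{-1}$ on the particles outside the window. Here $\|T\|_{BV}\le3/\epsilon_h$, and $N^{-1}\sum_h\epsilon_h^{-1}\prec1$. Restoring the window modes and the term $1/N$ in $\chi_N$ costs $O_\prec(\omega_0)$. Thus $\|X-\chi_N\mathsf G\|\prec N^{-1/4}$, and the proposition follows. ∎

## 8. The self-energy: Proof of Proposition 3.6

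Let $\gamma$ range over the operators $c_i$ (type $+$) and $c_i^*$ (type $-$) of the window modes. Let $\mathsf A^1_\alpha$ be $\mathsf A_\alpha$ at $s=1$. Put $\ell_\alpha=(\Theta\mathsf A^1_\alpha\gamma)^-$, suppressing its dependence on $\gamma$.

Since $\partial_s(\Theta A\Theta)=\pi A\Theta+\Theta A\pi$, normal ordering gives
$$
\partial_s\Phi_\alpha=N^{-1/2}\sum_\gamma(\gamma^*\ell_\alpha+\ell_\alpha^*\gamma).
$$
Writing $\langle\cdot\rangle$ for the expectation in $\psi$, we obtain
$$
N\langle\partial_sH\rangle=\sum_\gamma\operatorname{Re}\sum_\alpha\Big(\big\langle\gamma^*\mathsf A_\alpha\ell_\alpha+(\mathsf A_\alpha\gamma^*)\ell_\alpha\big\rangle+2\sqrt N\langle\gamma\Phi_\alpha\psi,\ell_\alpha\psi\rangle\Big).\tag{8.1}
$$
There are at most $CK$ operators $\gamma$. It therefore suffices to evaluate the contribution of each one up to $O_\prec(K^{-2})$. By (E2), $|\ell_\alpha|_\infty\prec\|A_\alpha\|N^{-1/2}$. We split $\ell_\alpha=\ell_\alpha^<+\ell_\alpha^>$, where $\ell_\alpha^<=\pi_{2\kappa}\ell_\alpha$.

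**Step 1: the first term.** Put $\nu_+=1-m/N$ and $\nu_-=m/N$. By (3.1),
$$
\mathsf A_\alpha\ell_\alpha=s\nu_\pm\mathsf G_{\alpha\alpha}\gamma+\ell',\qquad|\ell'|_\infty\prec\|A_\alpha\|^2N^{-1/4},
$$
where the sign is the type of $\gamma$. Anticommute $\ell'^+$ through $\gamma^*$, and apply Lemma 4.1(3) to $\ell'$ and $\ell_\alpha$. The first term in (8.1) then contributes
$$
s\nu_\pm\operatorname{tr}\mathsf G\,\langle\gamma^*\gamma\rangle+O_\prec(K^{1/2}N^{-1/4}).\tag{8.2}
$$

**Step 2: soft modes.** By Lemma 4.1(3), $\|\ell_\alpha^<\psi\|\prec\|A_\alpha\|(K/N)^{1/2}$. Next,
$$
\hat H\ell_\alpha^<\psi=\ell_\alpha^<\hat H\psi-[\ell_\alpha^<,H_0]\psi-B(\ell_\alpha^<)\psi.
$$
The same lemma, (4.3) and $|\ell_\alpha^<|\prec\|A_\alpha\|\kappa^{1/2}$ bound this vector by $O_\prec(\|A_\alpha\|(K\kappa/N)^{1/2})$. Insert $P_\omega+(1-P_\omega)$ and use (5.9):
$$
\sqrt N\sum_\alpha|\langle\gamma\Phi_\alpha\psi,\ell_\alpha^<\psi\rangle|\prec K^{1/2}\big((\omega+\kappa)^{1/3}+\kappa^{1/2}/\omega\big).
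$$
For $\omega=\kappa^{3/8}$ this is $\prec K^{1/2}\kappa^{1/8}=K^{-2}$.

**Step 3: hard modes.** By (4.6) and (4.2), the remaining contribution is
$$
-2\operatorname{Re}\sum_{\alpha,\beta}\int_0^\infty\big\langle\gamma\Phi_\alpha\psi,\,e^{-t\hat H}\Phi_\beta\,\mathsf A_\beta(\ell_\alpha^>)_t\,\psi\big\rangle\,dt+O_\prec(KN^{-1/2}\kappa^{-1}).\tag{8.3}
$$
Let $\varrho_\pm(t)=N^{-1}\sum e^{-t\epsilon_j}$, summed over the levels with $\epsilon_j>2\kappa$ and $j>m$ or $j\le m$, respectively. By (E1), $e^{\kappa t}\varrho_\pm(t)\le C/(1+t)$. By (3.1),
$$
\mathsf A_\beta(\ell_\alpha^>)_t=s\varrho_\pm(t)\mathsf G_{\alpha\beta}\,\gamma+\|A_\alpha\|\|A_\beta\|e^{-2\kappa t}\,\ell',\qquad|\ell'|\le2,\quad|\ell'|_\infty\prec N^{-1/4}.
$$

Consider first the term with $\ell'$. Lemma 4.1(3) gives $\|\ell'^-\psi\|\prec K^{1/2}N^{-1/4}$. We move $\ell'^+$ to the left in four steps:

* passing $\Phi_\beta$ costs $O(N^{-1/2}\|A_\beta\|)$;
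* passing $e^{-t\hat H}$ turns it into $\ell'^+_t$ and costs $O_\prec(N^{-1/2}(1+t))$, by (4.4);
* passing $\gamma^*$ costs at most $|\ell'|_\infty$;
* passing $\Phi_\alpha$ costs $O(N^{-1/2}\|A_\alpha\|)$.

At the end we use $\|P\ell'^+_t\|\prec K^{1/2}N^{-1/4}$. In each resulting term, one of the two factors $\Phi$ acts on $\psi$, or the term is a commutator with only one such factor. A factor that does not act on $\psi$ is absorbed by the semigroup through (4.1), after commuting it with $\gamma^*$ if necessary. The total contribution of $\ell'$ is thus
$$
\prec\int_0^\infty e^{-2\kappa t}(1+t^{-1/2})\big(K^{1/2}N^{-1/4}+N^{-1/2}(1+t)\big)\,dt\prec K^{1/2}N^{-1/4}\kappa^{-1}\le K^{-2}.
$$

In the main term, move $\gamma$ through $\Phi_\beta$ and $e^{-t\hat H}$, and then move $\gamma^*\gamma$ through $\Phi_\alpha$. The errors obey the same bound. The inner product in (8.3) becomes
$$
s\varrho_\pm(t)\mathsf G_{\alpha\beta}\,e^{\kappa t}\langle\Phi_\alpha\psi',\phi_\beta(t)\rangle,\qquad\psi'=\gamma^*\gamma\psi.
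$$
The projection $\gamma^*\gamma$ commutes with $\mathcal N$, $H_0$ and $Q_w$. Its single and double commutators with $\Phi_\alpha$ are $O(N^{-1/2}\|A_\alpha\|)$ and $O(N^{-1}\|A_\alpha\|^2)$. Hence $\|[H,\gamma^*\gamma]\psi\|\prec N^{-1/2}$, and $\|\psi'\|_*\prec K^{1/2}$. We may therefore apply (5.8), at the cost $O_\prec(K\kappa^{1/2})=O_\prec(K^{-2})$.

**Step 4: conclusion.** Combining this with (8.2), each $\gamma$ contributes $s\Sigma_\pm\langle\gamma^*\gamma\rangle+O_\prec(K^{-2})$ to (8.1), where
$$
\Sigma_\pm=\nu_\pm\operatorname{tr}\mathsf G-2\operatorname{Re}\int_0^\infty e^{\kappa t}\varrho_\pm(t)\operatorname{tr}\big(\mathsf G\mathsf D(t)\big)\,dt.
$$
These two numbers are bounded by $C$ and do not depend on $s,y,\sigma$. Over the window, $\sum c_i^*c_i$ and $\sum c_ic_i^*$ equal $Q_w$ and $-Q_w$ up to additive constants. This proves the proposition with $\sigma_1=(\Sigma_+-\Sigma_-)/2$. ∎

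## 9. Relabelling: Proof of Proposition 3.3

### 9.1. Decomposing the interaction

Let $B=V^{1/2}\varsigma$, where $\varsigma$ is a vector of independent uniform signs. Then $\mathbb EBB^T=V$, and Hoeffding's inequality gives $\mathbb E\|B\|_\infty^2\le Cv\log N$. By Carathéodory's theorem there are at most $N^2+2$ real vectors $B_\alpha$ with
$$
V=\sum_\alpha B_\alpha B_\alpha^T,\qquad\sum_\alpha\|B_\alpha\|_\infty^2\le Cv\log N.
$$
Let $z_\alpha$ be the mean of the entries of $B_\alpha$, and let $A_\alpha=\operatorname{diag}(B_\alpha)-z_\alpha$. Then (2.1) equals (3.2), and $\operatorname{tr}\mathsf G+|z|^2=N^{-1}\operatorname{Tr}V\le v$.

With $\theta=1+\theta'$, the functional in (2.3) becomes
$$
\sum_\alpha\Big(z_\alpha+\frac1N\sum_xA_\alpha(x)\theta'_x\Big)^2+\frac{|\theta'|^2}{\chi N}.
$$
Its minimum over $\theta'$ with mean zero is $\mathcal U=z^T(1+\chi\mathsf G)^{-1}z$.

### 9.2. Inputs from the local law

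For all $\varepsilon,D>0$, the following hold with probability at least $1-N^{-D}$ [15, 7].

* *Rigidity:* $|\lambda_i-\gamma_i|\le N^{-2/3+\varepsilon}\min(i,N+1-i)^{-1/3}$, where $\gamma_i$ are the quantiles of $\rho$.
* *Delocalisation:* $\delta:=\max_i\|u_i\|_\infty\le N^{-1/2+\varepsilon}$.
* *Local law:* for bounded $E$, the diagonal entries of $(W-E-\mathrm iN^{-1/3})^{-1}$ are within $N^{-1/3+\varepsilon}$ of the Stieltjes transform of $\rho$.

Rigidity gives the remaining parts of (E1). It also gives $\mathcal E_0(k)\le|k|\max_{|i-m|\le|k|}\epsilon_i\le N^{-1+5c/2}$.

To compare $\chi_N$ with $\chi$, regularise both denominators by $N^{-1/3}$. This costs $O_\prec(N^{-1/3})$. Rigidity then gives $|\chi_N-\chi|\le N^{-1/4}$, and hence the bound on $\mathcal U_N-\mathcal U$.

Bai's smoothing inequality [4, Corollary 2.3] applies to a probability measure on $[-3,3]$. It bounds the Kolmogorov distance from $\rho$ by $C\eta$ plus $C$ times the $L^1$ distance of the Stieltjes transforms on a fixed segment at height $\eta$. Apply it to $\sum_i|u_i(x)|^2\delta_{\lambda_i}$ with $\eta=N^{-1/3}$. Together with rigidity, this gives
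$$
\big|(\Pi_I)_{xx}-|I|/N\big|\le N^{-1/4}\quad\text{for all sites }x\text{ and intervals }I.\tag{9.1}
$$

### 9.3. Proof of (E2) and (E3)

We use the relabelling method of Bauerschmidt, Knowles and Yau [6], which Henheik and Knowles [16] extended to ETH. The law of $W$ is invariant under permutations of the sites. We may therefore fix $W$ in the above event and replace each $A_\alpha(x)$ by $A_\alpha(\mathfrak p(x))$, with $\mathfrak p$ a uniform permutation. Normalise $\|A_\alpha\|=1$. We use two concentration inequalities.

**(a)** Suppose that $N^{-1}\sum_{x,y}|Z(\mathfrak p\circ(x\,y))-Z(\mathfrak p)|^2\le M^2$ for all $\mathfrak p$. Then
$$
\mathbb P(|Z-\mathbb EZ|\ge t)\le Ce^{-t/(CM)}.
$$
This is [19, Theorem 3.3] for the random transposition walk, whose spectral gap is $2/N$ [13].

**(b)** Let $Y_{xy}$ be Hermitian $N\times N$ matrices with $\sum Y_{xy}=0$, $\|Y_{xy}\|\le R$ and $N^{-1}\|\sum Y_{xy}^2\|\le M^2$. By [5, Corollary 10.3],
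$$
\mathbb P\Big(\Big\|\sum_xY_{x\mathfrak p(x)}\Big\|\ge t\Big)\le2N\exp\Big(-\frac{t^2}{C(M^2+Rt)}\Big).
$$

The variables $\langle u_i,A_\alpha u_j\rangle$ and $\operatorname{Tr}A_\alpha\Pi_I$ are centred. They satisfy (a) with $M=4\sqrt N\delta^2$ and, by (9.1), with $M=4N^{1/4}$, respectively.

For the second bound in (E2), take $Y_{xy}=A_\alpha(y)\,\pi_\omega e_xe_x^*\pi_\omega$. Then (b) holds with
$$
M^2=R=\max_x(\pi_\omega)_{xx}\le\min(1,\delta^2\operatorname{rank}\pi_\omega).
$$
By rigidity, this is at most $CN^{3\varepsilon}\omega$ for $\omega\ge1/N$.

Finally, let $Z=\langle u_i,A_\alpha\Pi_IA_\beta u_j\rangle$. Transposing $x$ and $y$ changes $Z$ by at most $C\delta(h_x+h_y+\delta)$, where
$$
h_x=|(\Pi_IA_\alpha u_i)(x)|+|(\Pi_IA_\beta u_j)(x)|,\qquad\sum_xh_x^2\le4.
$$
So (a) holds with $M^2=C(\delta^2+N\delta^4)$. Since the $A_\alpha$ are traceless,
$$
\mathbb EZ=\frac{\mathsf G_{\alpha\beta}}{N-1}\Big(N\sum_x\overline{u_i(x)}\,(\Pi_I)_{xx}\,u_j(x)-\langle u_i,\Pi_Iu_j\rangle\Big)=\delta_{ij}\mathsf G_{\alpha\beta}\frac{|I|}N+O(N^{-1/4}),
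$$
where we used (9.1) again.

Choose $\varepsilon=\tau/10$. A union bound over the polynomially many indices, intervals and projections $\pi_\omega$ proves (E2) and (E3). ∎
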